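\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Graph colorings and potentials in link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\lra{\longrightarrow}
\def\lk{\mathrm{lk}}

\begin{document}
\maketitle
\baselineskip 14pt

\begin{abstract}
Each complex polynomial of degree $N$ with distinct roots gives rise, through
matrix factorizations, to a filtered homology theory of links. We prove that two
polynomials give the same theory exactly when they differ by an affine change of
variable and an automorphism of the field $\C.$ In particular, there are infinitely
many different theories for every $N\ge 3.$ The proof realizes the functions on the
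proper colorings of an arbitrary graph, filtered by degree, as the top homology group
of a link.
\end{abstract}

\tableofcontents

\section{Introduction}

Khovanov and Rozansky [KR] built the $sl(N)$ homology of oriented links out of matrix
factorizations of $x^{N+1}.$ Their construction goes through when $x^{N+1}$ is replaced
by an antiderivative of $(N+1)p(x),$ for any monic $p\in\C[x]$ of degree $N,$ see [Go],
[Wu1], [Kr2]. The quantum grading then weakens to an increasing filtration $F.$ We
call $p$ the \emph{potential} and always assume that its roots are distinct. Denote the
homology of a link $L$ by $H_p(L),$ and put
$$P_p(L)=\sum_{i,j}t^iq^j\,\dim\bigl(F^jH^i_p(L)/F^{j-1}H^i_p(L)\bigr).$$
These filtered groups are the source of the lower bounds on the slice genus in [Ra1],
[Lo1], [Wu1]. Say that two potentials $p,p'$ of degree $N$ are \emph{equivalent} if
$P_p(L)=P_{p'}(L)$ for all links $L.$ The following is known about the role of the
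potential.

\begin{itemize}
\item Without its filtration, $H_p(L)$ depends only on $N$ and on the linking numbers
of $L,$ see [Lee], [Go], [RW].
\item All potentials of degree $2$ are equivalent [MTV]. The invariant $P_p$ is then
the link concordance invariant studied by Pardon [Pa].
\item For $p=x^N-1$ and a knot $K,$ the polynomial $P_p(K)$ amounts to one integer
$s_N(K),$ see [Lo2]. Lewark [Le] showed that some of the $s_N$ are linearly independent.
\item Lewark and Lobb [LL] discovered that for fixed $N\ge 3$ the choice of potential
matters. They compare potentials under the name of KR-equivalence, show that there
are at most countably many classes, one of them generic, and tell several classes apart
by calculation.
\end{itemize}
The paper [LL] is the closest earlier work. It leaves open what the classes are. As far
as we know, it has not been decided for any $N\ge3$ whether their number is finite.

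Two operations preserve the class of a potential. One is an affine change of variable
[LL], and the other is applying an automorphism of the field $\C$ to the coefficients.
Our aim is to prove that nothing else does:

\begin{quote}
\emph{Two potentials of degree $N$ are equivalent if and only if the roots of one are
carried to the roots of the other by a map $z\mapsto\alpha\sigma(z)+\beta,$ where
$\alpha\neq0$ and $\sigma$ is an automorphism of the field $\C.$}
\end{quote}
This is Theorem~\ref{th-class}. It follows from Theorem~\ref{th-loci}, which says that any
system of equations on the roots that has rational coefficients, is symmetric, and is
invariant under affine maps, is detected by one filtered piece of the homology of one link.

\vspace{0.1in}

We use the central feature of [KR]. Link homology is glued there from local pieces, and
each strand carries a variable that obeys the derivative of the potential. The variables
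of the components act on $H_p(L),$ and their eigenvalues are the roots of $p.$ Suppose
that a homology group is generated under this action by a single class. Then it is the
space of functions on a finite set of points whose coordinates are roots of $p,$ and its
filtration is the filtration by polynomial degree. Thus $P_p(L)$ records the Hilbert
function of a point set. A Hilbert function changes when the points move into special
position.

The proof has three steps. First, for any graph $G$ we make the point set equal to the
set of proper colorings of $G$ by the roots of $p.$ The link has an unknotted component
for each vertex and a clasp for each edge. Each clasp sits at the end of a strongly
twisted band, and the twisting removes all restrictions of planarity on $G.$
Second, we translate equations on the roots into the dimension of the affine span of
the colorings of a graph, in which each vertex has a list of allowed colors.
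Third, we deal with the fact that an ordinary coloring problem cannot refer to a
particular root. We attach many copies of our graph to one complete graph on $N$
vertices. The $N!$ colorings of the complete graph then cost a bounded factor, which
the growth of the Hilbert function overcomes.

\vspace{0.1in}

When $N\le2,$ all potentials are related by affine maps and the theorem is empty.

When $N=3,$ the theorem says that filtered $sl(3)$ homology knows whether the $j$-invariant
of the curve $y^2=p(x)$ is algebraic, knows its minimal polynomial if it is, and knows
nothing else about $p.$

For every $N\ge3$ we get infinitely many linearly independent invariants $P_p,$ and no
potential with algebraic coefficients is generic.

\vspace{0.1in}

The result has the following limits.
\begin{itemize}
\item Our links have many components. We do not prove that knots alone separate the
potentials.
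\item The links are given by an explicit procedure, but they are very large.
\item Potentials with multiple roots are not treated.
\end{itemize}

Section~\ref{sec-pot} recalls the homology theory and derives the one exact sequence that
we need. The link of a graph is constructed in Section~\ref{sec-bands}.
Section~\ref{sec-span} contains no topology and encodes equations in graph colorings.
The two theorems are proved in Section~\ref{sec-class}, and the last section comments on
knots.

\vspace{0.1in}

{\bf Borrowed ideas:} Proposition~\ref{pr-skein} is a variant of Rasmussen's skein sequence
[Ra2]. The stabilization of homology under twisting two strands is studied in [Kr1], [Lo3].
Describing colorings by polynomial equations goes back to Bayer [Ba], and Khovanov-type
homology was connected with colorings in [HR]. Lemma~\ref{lm-words} is a form of Valiant's
universality of the determinant [Val]. The paths in Proposition~\ref{pr-lists} are the
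forbidding paths of Bonsma and Cereceda [BC].


\section{Potentials and filtered homology}\label{sec-pot}

{\bf The complex of a diagram.} Fix $N$ and a potential $p$ with roots $r_1,\dots,r_N.$
To keep a grading, adjoin a variable $h$ and define $w\in\C[h,x]$ by
$$w|_{x=0}=0,\hspace{0.3in}\partial_xw=(N+1)\prod_{i=1}^N(x-hr_i).$$
With $\deg x=\deg h=2,$ the polynomial $w$ is homogeneous, and it equals $x^{N+1}$ when $h=0.$

We apply the construction of [KR] to $w,$ over the ground ring $\C[h].$ The result is a
specialization of Krasner's equivariant complex [Kr2]. Each mark on a diagram carries a
variable. An arc between two marks carries the Koszul factorization of $w(x_1)-w(x_2)$
associated with $x_1-x_2.$ A wide edge carries the Koszul factorization of
$w(x_1)+w(x_2)-w(x_3)-w(x_4)$ associated with the sequence
$$x_1+x_2-x_3-x_4,\hspace{0.3in}x_1x_2-x_3x_4.$$
The potentials cancel in the tensor product over a closed graph, and the cohomology of this
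product is a free graded $\C[h]$-module.

A crossing has two resolutions, a pair of oriented arcs $\Gamma^0$ and a wide edge
$\Gamma^1.$ Positive and negative crossings carry, respectively, the complexes
\begin{eqnarray}
0\lra C(\Gamma^0)\{1-N\} &\lra& C(\Gamma^1)\{-N\}\lra 0, \label{eq-pos}\\
0\lra C(\Gamma^1)\{N\} &\lra& C(\Gamma^0)\{N-1\}\lra 0, \label{eq-neg}
\end{eqnarray}
with $\Gamma^0$ in cohomological degree $0.$ Curly brackets shift the internal degree. Signs
of crossings, and hence of linking numbers, are those of [KR]. The cube of resolutions of a
diagram $D$ gives a complex $C(D)$ of free graded $\C[h]$-modules, with cohomology groups
$\cH^i(D).$ By (\ref{eq-pos}) and (\ref{eq-neg}), $\cH^i(D)=0$ when $i$ exceeds the number of
positive crossings of $D.$

Let $V$ be the set of components of the link. Choose a mark on each $v\in V,$ call it the
\emph{base point}, and denote its variable by $x_v.$ Then $\cH^i(D)$ is a graded module over
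$$R=\C[h][x_v\,:\,v\in V].$$

\vspace{0.1in}

{\bf The filtration.} Setting $h=1$ gives the filtered theory. Namely,
$$H^i_p(D)=\cH^i(D)/(h-1)\cH^i(D),$$
and $F^jH^i_p(D)$ is spanned by the images of the elements of internal degree at most $j.$

\vspace{0.1in}

{\bf Known results.} We rely on the following three facts.

\vspace{0.05in}

(A) \emph{Invariance} [KR], [Kr2]. A Reidemeister move induces an isomorphism of bigraded
$\C[h]$-modules $\cH.$ The isomorphism is local, so it is $R$-linear if the move avoids the
base points. We therefore write $\cH(L)$ and $H_p(L).$ For the unlink, $\cH$ lies in
cohomological degree $0,$ and it is a cyclic $R$-module with a generator of internal degree
$(1-N)|V|.$

\vspace{0.05in}

(B) \emph{Gornik's basis} ([Go] for $x^N-1,$ and [Wu2], [RW] in general). The space $H_p(L)$
has a basis $e_\psi$ indexed by all maps $\psi$ from $V$ to the set of roots of $p.$ We have
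$x_ve_\psi=\psi(v)e_\psi,$ and the cohomological degree of $e_\psi$ is
$$\sum 2\,\lk(u,v),$$
where the sum is over unordered pairs of components with $\psi(u)\neq\psi(v).$

\vspace{0.05in}

(C) \emph{Change of variable} [LL]. If the roots of $p'$ are obtained from those of $p$ by a
map $z\mapsto\alpha z+\beta$ with $\alpha\neq0,$ then the two filtered complexes of a diagram
are filtered homotopy equivalent.

\vspace{0.1in}

{\bf Changing a crossing.} Let $D_+,D_-,D_0$ be diagrams that agree outside a disc with no
base points in it. Inside the disc they consist of a positive crossing, a negative crossing,
and the resolution $\Gamma^0,$ respectively.

\begin{prop}\label{pr-skein}
Suppose that $\cH^i(D_0)=0$ for all $i>k.$ Then for each $i\ge k$ there is an exact sequence
$$\cH^i(D_0)\lra\cH^i(D_-)\stackrel{\phi}{\lra}\cH^{i+2}(D_+)\lra0.$$
The map $\phi$ is $R$-linear and homogeneous of internal degree $-2N.$
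\end{prop}

\emph{Proof:} Let $D_1$ be the diagram with a wide edge in the disc, and form $C(D_1)$ from the
remaining crossings. The complexes (\ref{eq-pos}) and (\ref{eq-neg}) give exact sequences of
$R$-modules
$$\cH^{i+1}(D_0)\lra\cH^{i+1}(D_1)\lra\cH^{i+2}(D_+)\lra\cH^{i+2}(D_0),$$
$$\cH^i(D_0)\lra\cH^i(D_-)\lra\cH^{i+1}(D_1)\lra\cH^{i+1}(D_0).$$
For $i\ge k$ the outer terms of the first sequence vanish, so its middle map is an
isomorphism. The last term of the second sequence vanishes too. Let $\phi$ be the composition
of the two middle maps. The term $C(D_1)$ is shifted by $\{N\}$ in $C(D_-)$ and by $\{-N\}$ in
$C(D_+),$ which gives the degree of $\phi.$ $\square$


\section{Twisted bands and graph colorings}\label{sec-bands}

\begin{definition}
A link $L$ has height at most $k$ if $\cH^i(L)=0$ for all $i>k$ and all potentials of degree $N.$
\end{definition}

{\bf Bands.} Attach a band to two different components of $L,$ compatibly with their
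orientations. The two long sides of the band then run in opposite directions. Insert $m$ full
twists into the band, choosing their handedness so that the $2m$ new crossings are negative.
Denote by $L_m$ the result of surgery along the twisted band.

\begin{lemma}\label{lm-band}
If $L$ has height at most $k,$ then so does $L_m$ for all large $m.$
\end{lemma}

\emph{Proof:} Let $m\ge1,$ and regard the diagram of $L_m$ as $D_-,$ using one of the $2m$ new
crossings. Switching this crossing removes a full twist, so $D_+$ represents $L_{m-1}.$ Since
the sides of the band are oppositely oriented, the oriented resolution cuts the band across.
The two stubs retract, and $D_0$ represents $L.$ For $i>k,$ Proposition~\ref{pr-skein} gives
$\cH^i(L_m)\cong\cH^{i+2}(L_{m-1}).$ By induction,
$$\cH^i(L_m)\cong\cH^{i+2m}(L_0),\hspace{0.3in}i>k.$$
The right side vanishes once $k+2m$ is at least the number of positive crossings in a diagram
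of $L_0.$ This condition does not involve the potential. $\square$

\vspace{0.1in}

{\bf Clasps.}

\begin{lemma}\label{lm-clasp}
Let $L$ have height at most $k,$ and let $u,v$ be two different components. There is a link $L',$
obtained from $L$ by one crossing change between $u$ and $v$ that raises $\lk(u,v)$ by $1,$ with
the following properties.
\begin{enumerate}
\item $L'$ has height at most $k+2.$
\item For each potential there is a surjective $R$-linear map $\cH^k(L)\to\cH^{k+2}(L')$ of
internal degree $-2N.$
\end{enumerate}
\end{lemma}

\emph{Proof:} Choose an oriented band from $u$ to $v$ whose projection avoids the base points.
By Lemma~\ref{lm-band}, we can twist it so that surgery along it gives a link $L''$ of height at
most $k.$ Instead of doing the surgery, push a finger of $u$ along the twisted band, and hook
its tip around $v$ in a clasp with two positive crossings. Let $L'$ be the resulting link.

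Regard its diagram as $D_+,$ using one of the two crossings of the clasp. In $D_-$ the finger
unhooks and retracts, so $D_-$ is related to the diagram of $L$ by Reidemeister moves away from
the base points. The tip of the finger and the nearby arc of $v$ run in opposite directions,
because the band is oriented. Hence the oriented resolution joins $u$ to $v$ along the band, and
turns the other crossing of the clasp into a curl. Thus $D_0$ represents $L''.$

Proposition~\ref{pr-skein} now shows that $\cH^{i+2}(L')$ is a quotient of $\cH^i(L)$ for all
$i\ge k.$ The case $i>k$ gives the first property, and the case $i=k$ gives the second. $\square$

\vspace{0.1in}

{\bf The link of a graph.} Let $G$ be a finite simple graph with vertex set $V$ and edge set $E.$
Denote by $S_p(G)\subset\C^V$ the set of proper colorings of $G$ by the roots of $p.$ These are
the maps from $V$ to the roots that take different values at the two ends of each edge.

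For a finite set $S\subset\C^V,$ let $\cO_d(S)$ be the space of functions on $S$ that are
restrictions of polynomials of degree at most $d.$

\begin{prop}\label{pr-graph}
There is a link $L_G$ with unknotted components, depending only on $G$ and $N,$ such that
$$F^{j_0+2d}H_p^{2|E|}(L_G)\cong\cO_d(S_p(G)),\hspace{0.3in}j_0=(1-N)|V|-2N|E|,$$
for all potentials $p$ of degree $N$ and all $d\ge0.$
\end{prop}

\emph{Proof:} Start with the unlink whose components are indexed by $V.$ It has height at most $0.$
Apply Lemma~\ref{lm-clasp} once for each edge $uv,$ and call the result $L_G.$ Crossing changes
between different components keep each component unknotted. The linking number $\lk(u,v)$ is $1$
if $uv$ is an edge, and is $0$ otherwise.

By (A) and Lemma~\ref{lm-clasp}, the $R$-module $\cH^{2|E|}(L_G)$ is generated by one element $g$
of internal degree $j_0.$ Its part of degree $j_0+2d$ consists of the products $fg,$ where $f$ is a
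homogeneous polynomial of total degree $d$ in $h$ and the $x_v.$ Set $h=1.$ It follows that
$F^{j_0+2d}H_p^{2|E|}(L_G)$ consists of the products $fg,$ where $f$ is a polynomial of degree at
most $d$ in the $x_v.$

By (B), the vector $e_\psi$ has cohomological degree $2|E|$ if and only if $\psi\in S_p(G).$ Write
$g=\sum c_\psi e_\psi,$ summing over $\psi\in S_p(G).$ Then $fg=\sum f(\psi)c_\psi e_\psi.$ Since $g$
generates $H_p^{2|E|}(L_G),$ every $c_\psi$ is nonzero. Therefore $fg=0$ exactly when $f$ vanishes
on $S_p(G).$ $\square$

\vspace{0.1in}

\emph{Example:} If $G$ is a single edge, we can take the positive Hopf link for $L_G.$ The set
$S_p(G)$ is the complete intersection cut out by $p(x_u)$ and $(p(x_u)-p(x_v))/(x_u-x_v).$ The
coefficient of $t^2$ in $P_p(L_G)$ is therefore $q^{-2N-1}[N][N-1],$ where
$[n]=(q^n-q^{-n})/(q-q^{-1}).$ This agrees with the skein relation.


\section{Affine spans of colorings}\label{sec-span}

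In this section $N\ge3$ and $I=\{1,\dots,N\}.$ The letter $r$ stands for an ordered tuple
$(r_1,\dots,r_N)$ of distinct complex numbers. Let $V$ be a finite set and $X\subset I^V$ a nonempty
subset. Substituting $r_i$ for each letter $i$ turns $X$ into a subset $r(X)\subset\C^V.$ Denote the
dimension of its affine span by $\dim_rX.$

\begin{definition}
A form is a homogeneous symmetric polynomial in $r_1,\dots,r_N$ with integer coefficients that does
not change when the same number is added to all $r_i.$
\end{definition}

A form can be evaluated at a potential, by substituting the roots in any order.

\vspace{0.1in}

{\bf From equations to words.}

\begin{lemma}\label{lm-words}
Let $f_1,\dots,f_s$ be forms. There are an integer $K\ge1$ and a nonempty set $W\subset I^K$ such that,
for every $r,$
$$\dim_rW=\left\{\begin{array}{ll}K-1&\mbox{if }f_1(r)=\dots=f_s(r)=0,\\ K&\mbox{otherwise.}\end{array}\right.$$
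\end{lemma}

\emph{Proof:} Let $y_i=(r_i-r_1)/(r_2-r_1),$ so that $y_1=0$ and $y_2=1.$ Passing from $r$ to $y$ changes
neither the dimensions of affine spans nor the vanishing of forms. Write each $f_\nu(0,1,y_3,\dots,y_N)$ as
a sum of terms
$$(-1)^ny_{i_1}\cdots y_{i_n},\hspace{0.3in}n\ge1,\quad i_1,\dots,i_n\ge2.$$
To do so, repeat each monomial as often as its coefficient requires, and fix its sign by inserting
factors $y_2=1.$

Take a vector space with one basis vector $e_0$ and, for each term of each $f_\nu,$ its own $n$ further
basis vectors $e_1,\dots,e_n.$ Let $K$ be the dimension of this space. List the following vectors:
\begin{enumerate}
\item the zero vector;
\item for each term, the vectors $e_k+y_{i_k}e_{k-1},$ for $1\le k\le n;$
\item for each $\nu,$ the sum of the last basis vectors $e_n$ of all terms of $f_\nu.$
\end{enumerate}
Each coordinate of each listed vector is some $y_i,$ with an index $i$ that does not depend on $r.$ So
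the list is $y(W)$ for a fixed set $W\subset I^K.$ As the list contains zero, its affine span is its linear span.

The $K-1$ vectors of the second kind form a basis together with $e_0.$ Modulo these $K-1$ vectors, the last
basis vector of a term equals $(-1)^ny_{i_1}\cdots y_{i_n}e_0.$ Hence the $\nu$-th vector of the third kind
equals $f_\nu(y)e_0.$ The lemma follows. $\square$

\vspace{0.1in}

{\bf Adding coordinates.} To describe $W$ by a coloring problem we have to add coordinates. This needs care.
If the new coordinates recorded which letter stands in which place, the span would no longer depend on $r.$
The next lemma gives two safe ways to add them.

\begin{lemma}\label{lm-add}
Let $V=V'\sqcup V'',$ and let $X',X''$ be the projections of $X\subset I^V$ to $I^{V'}$ and $I^{V''}.$
\begin{enumerate}
\item Suppose that for each $v\in V''$ there are two elements of $X$ that differ only at $v.$ Then
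$\dim_rX=\dim_rX'+|V''|.$
\item Suppose that $\{\xi\}\times X''\subset X$ for some $\xi\in X'.$ Then
$\dim_rX=\dim_rX'+\dim_rX''.$
\end{enumerate}
\end{lemma}

\emph{Proof:} Let $U,U',U''$ be the vector spaces spanned by the differences of points of $r(X),$ $r(X'),$
$r(X''),$ respectively. The projection $U\to U'$ is onto, and its kernel lies in $U''\subset\C^{V''}.$ In the
first case the kernel contains every coordinate vector of $\C^{V''}.$ In the second case it contains $U''.$
$\square$

\vspace{0.1in}

{\bf Bans.} A \emph{system} consists of a finite set of variables, a list $I_v\subset I$ for each variable $v,$
and a finite set of \emph{bans}. A ban is a pair of conditions $(u=i,\ v=j)$ on two different variables. A
\emph{solution} gives each variable a value from its list, so that no ban has both of its conditions true. Call
a ban \emph{slack} if some solution makes both of its conditions false.

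\begin{lemma}\label{lm-bans}
For each nonempty $W\subset I^K$ there is a system, with a nonempty set of solutions $X,$ in which all bans are
slack and $\dim_rX-\dim_rW$ does not depend on $r.$
\end{lemma}

\emph{Proof:} Start with variables $m_1,\dots,m_K,$ each with the list $I.$ For every word $a\in I^K\setminus W$ we
add a separate group of variables that excludes $a.$

Let $J$ be the set of places $k$ at which some word of $W$ differs from $a.$ It is nonempty. Choose $k_0\in J,$ and
let $k_1,\dots,k_n$ be a sequence that contains each element of $J$ exactly twice. Add variables $s_1,\dots,s_n$ with
the list $\{1,2,3\}.$ We write these three letters as $\leftarrow,\downarrow,\rightarrow.$ Impose the bans
$$\begin{array}{ll}
(s_l=\,\downarrow,\ m_{k_l}=a_{k_l}),&1\le l\le n,\\[0.03in]
(s_l=\,\rightarrow,\ s_{l+1}=\,\leftarrow),&1\le l<n,\\[0.03in]
(s_1=\,\leftarrow,\ m_{k_0}=a_{k_0}),&\\[0.03in]
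(s_n=\,\rightarrow,\ m_{k_0}=a_{k_0}).&
\end{array}$$

Suppose that $m=a.$ Then no $s_l$ is $\downarrow,$ and $s_1$ must be $\rightarrow.$ This forces all $s_l$ to be
$\rightarrow,$ which violates the last ban. Suppose instead that $m\in W.$ Then $m_{k_l}\neq a_{k_l}$ for some $l,$ and
for any such $l$ the sequence
\begin{equation}\label{eq-point}
(s_1,\dots,s_n)=(\rightarrow^{\,l-1},\ \downarrow,\ \leftarrow^{\,n-l})
\end{equation}
obeys all the bans above. Different groups do not interact, so $X$ projects onto $W.$

Choose $m\in W$ with $m_{k_0}\neq a_{k_0}.$ For this $m,$ all the sequences
$$(\leftarrow^{\,l},\ \rightarrow^{\,n-l}),\hspace{0.3in}0\le l\le n,$$
obey the bans. Consecutive sequences differ in one variable, and each $s_l$ occurs in this way. By part 1 of
Lemma~\ref{lm-add}, $\dim_rX-\dim_rW$ is the total number of added variables. The same sequences show that the bans
in the last three rows are slack.

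For a ban in the first row, choose $m\in W$ with $m_{k_l}\neq a_{k_l}.$ Use the sequence (\ref{eq-point}) with the letter
$\downarrow$ placed at the other occurrence of $k_l.$ Both conditions of the ban are then false. $\square$

\vspace{0.1in}

{\bf List colorings.} Let $\Gamma$ be a graph with a list $I_v\subset I$ at each vertex. A \emph{list coloring} gives each
vertex a letter from its list, with different letters at adjacent vertices.

\begin{prop}\label{pr-lists}
For each nonempty $W\subset I^K$ there is a finite simple graph $\Gamma$ with lists, with a nonempty set of list colorings
$Y,$ such that $\dim_rY-\dim_rW$ does not depend on $r.$
\end{prop}

\emph{Proof:} Take the system of Lemma~\ref{lm-bans}, and make its variables into vertices. We replace each ban
$(u=i,\ v=j)$ by a path. Since the ban is slack, some solution has $u=i'\neq i$ and $v=j'\neq j.$ Put $c_0=i$ and $c_5=j,$
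and use $N\ge3$ to choose in turn
$$c_1\notin\{i,i'\},\quad c_2\notin\{c_0,c_1\},\quad c_4\notin\{j,j'\},\quad c_3\notin\{c_2,c_4\}.$$
Join $u$ to $v$ by a path through five new vertices $z_1,\dots,z_5,$ and give $z_k$ the list $\{c_{k-1},c_k\}.$

For $0\le l\le5,$ let $\zeta_l$ be the assignment
$$z_k=c_{k-1}\ \mbox{ for }k\le l,\hspace{0.3in}z_k=c_k\ \mbox{ for }k>l.$$
If $z_k=c_k$ in a list coloring, then $z_{k+1}=c_{k+1}.$ Hence the list colorings of the path $z_1\dots z_5$ form a subset $Z$ of
$\{\zeta_0,\dots,\zeta_5\}.$ It contains $\zeta_0$ and $\zeta_5,$ and it contains $\zeta_1$ because $c_0\neq c_2.$ The end values
$(z_1,z_5)$ are $(c_1,j)$ for $\zeta_0,$ are $(i,c_4)$ for $\zeta_5,$ and are $(i,j)$ for the others. So a choice of values of $u$
and $v$ extends over the path as follows:
\begin{itemize}
\item by $\zeta_1$ if $u\neq i$ and $v\neq j;$
\item by $\zeta_0$ if $u=i$ and $v\neq j;$
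\item by $\zeta_5$ if $u\neq i$ and $v=j;$
\item in no way if $u=i$ and $v=j.$
\end{itemize}
Thus the path enforces exactly the given ban, and $Y$ projects onto $X.$

The values $u=i',$ $v=j'$ extend by every element of $Z,$ since $i'\notin\{c_0,c_1\}$ and $j'\notin\{c_4,c_5\}.$ The difference
$r(\zeta_l)-r(\zeta_{l-1})$ is a nonzero multiple of the $l$-th coordinate vector. Hence the points $r(\zeta_l)$ are affinely
independent, and $\dim_rZ=|Z|-1$ for all $r.$ Add the paths one at a time. By part 2 of Lemma~\ref{lm-add}, each of them raises the
dimension by an amount that does not depend on $r.$ $\square$

\vspace{0.1in}

{\bf Removing the lists.}

\begin{prop}\label{pr-hilbert}
Let $f_1,\dots,f_s$ be forms. There are a finite simple graph $G$ and integers $d,k$ such that, for every potential $p$ of degree $N,$
$$\dim\cO_d(S_p(G))\le k\quad\Longleftrightarrow\quad f_1(p)=\dots=f_s(p)=0.$$
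\end{prop}

\emph{Proof:} Lemma~\ref{lm-words} and Proposition~\ref{pr-lists} give a graph $\Gamma$ with lists and an integer $a\ge1$ with the
following property. For every $r,$ the number $\dim_rY$ is $a-1$ if all the forms vanish at $r,$ and is $a$ otherwise.

Choose $d\ge1$ with $a^d>N!\,(a-1)^d.$ Then choose $M$ so large that
\begin{equation}\label{eq-count}
\binom{M}{d}a^d>N!\binom{M(a-1)+d}{d}.
\end{equation}
This is possible, since both sides are polynomials in $M$ of degree at most $d,$ and the left side has the larger coefficient of $M^d.$
Let $k$ be the right side of (\ref{eq-count}).

Form $G$ from a complete graph on vertices $\pi_1,\dots,\pi_N$ and $M$ disjoint copies of $\Gamma.$ Join a vertex $v$ of a copy to $\pi_i$
whenever $i\notin I_v.$ A proper coloring of $G$ by the roots of $p$ orders the roots: let $r_i$ be the color of $\pi_i.$ The colorings
that give a fixed ordering $r$ form the set
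$$S_r=\{r\}\times r(Y)^M,$$
and $S_p(G)$ is the disjoint union of these $N!$ sets.

Suppose that all the forms vanish at $p.$ They are symmetric, so they vanish at every ordering. Each $S_r$ then lies in an affine space of
dimension $M(a-1),$ and
$$\dim\cO_d(S_p(G))\le\sum_r\dim\cO_d(S_r)\le k.$$

Suppose that some form does not vanish at $p,$ and fix an ordering $r.$ There are linear functions $\ell_1,\dots,\ell_a$ such that
$1,\ell_1,\dots,\ell_a$ are linearly independent on $r(Y).$ Choose $d$ of the $M$ copies of $\Gamma,$ choose one $\ell_i$ on each of them,
and multiply. The resulting $\binom{M}{d}a^d$ polynomials have degree $d.$ They are linearly independent on $S_r,$ since they are distinct
tensor products of linearly independent functions. By (\ref{eq-count}),
$$\dim\cO_d(S_p(G))\ge\dim\cO_d(S_r)>k.\hspace{0.2in}\square$$


\section{Classification of potentials}\label{sec-class}

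{\bf Detecting equations.} Propositions~\ref{pr-graph} and \ref{pr-hilbert} together give

\begin{theorem}\label{th-loci}
Let $N\ge3,$ and let $f_1,\dots,f_s$ be forms. There are a link $L$ with unknotted components and integers $i,j,k$ such that, for every
potential $p$ of degree $N,$
$$\dim F^jH^i_p(L)\le k\quad\Longleftrightarrow\quad f_1(p)=\dots=f_s(p)=0.$$
\end{theorem}

\emph{Proof:} Take $G,d,k$ from Proposition~\ref{pr-hilbert}, and put $L=L_G,$ $i=2|E|,$ $j=j_0+2d.$ $\square$

\vspace{0.1in}

{\bf The equivalence classes.}

\begin{theorem}\label{th-class}
The following conditions on potentials $p,p'$ of degree $N$ are equivalent.
\begin{enumerate}
\item $P_p(L)=P_{p'}(L)$ for all links $L.$
\item The same forms vanish at $p$ and at $p'.$
\item There are an automorphism $\sigma$ of the field $\C$ and numbers $\alpha\neq0,$ $\beta$ such that $z\mapsto\alpha\sigma(z)+\beta$ takes the
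roots of $p$ to the roots of $p'.$
\end{enumerate}
\end{theorem}

\emph{Proof:} $3\to1.$ The factorizations and the maps between them are given by polynomials with rational coefficients in the variables and in
the coefficients of $p.$ Applying $\sigma$ therefore gives a $\sigma$-linear isomorphism between the filtered complexes for $p$ and for $\sigma(p).$
It preserves dimensions. The affine map is handled by (C).

The implication $3\to2$ is clear. If $N\le2,$ condition 3 always holds, so assume from now on that $N\ge3.$

$1\to2.$ The polynomial $P_p(L)$ determines the dimension of each $F^jH^i_p(L).$ Apply Theorem~\ref{th-loci} to one form at a time.

$2\to3.$ Translate the roots of each potential so that they sum to zero:
$$p=x^N+b_2x^{N-2}+\dots+b_N,\hspace{0.3in}p'=x^N+b'_2x^{N-2}+\dots+b'_N.$$
As a function of the original roots, $b_n$ is a rational multiple of a form of degree $n.$ Grade $\Q[B_2,\dots,B_N]$ by $\deg B_n=n.$ By condition 2,
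the same homogeneous elements of this ring vanish at the points $(b_n)$ and $(b'_n).$

Choose $\lambda\in\C$ transcendental over the field generated by all $b_n$ and $b'_n.$ A polynomial in $\Q[B_2,\dots,B_N]$ vanishes at $(\lambda^nb_n)$ if and
only if each of its homogeneous components vanishes at $(b_n),$ and likewise for $(b'_n).$ So the points $(\lambda^nb_n)$ and $(\lambda^nb'_n)$ satisfy the same
polynomial relations over $\Q.$ The assignment $\lambda^nb_n\mapsto\lambda^nb'_n$ thus defines an isomorphism between two finitely generated subfields of $\C.$
Any such isomorphism extends to an automorphism $\sigma$ of $\C.$ This $\sigma$ takes $\lambda$ times the roots of $p$ to $\lambda$ times the roots of $p'.$ Hence
$z\mapsto\lambda^{-1}\sigma(\lambda)\sigma(z)$ takes the roots of $p$ to those of $p'.$ $\square$

\vspace{0.1in}

\emph{Remark:} One can also compare potentials by the whole spectral sequence from $sl(N)$ homology to $H_p(L),$ whose last page is recorded by $P_p(L).$ The
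classes are the same. Indeed, the operations in condition 3 preserve the graded dimensions of all pages.

\begin{corollary}
For each $N\ge3$ there are infinitely many classes of potentials of degree $N.$ The invariants $P_p$ of different classes are linearly independent over $\Q(t,q).$
\end{corollary}

\emph{Proof:} For an integer $n\ge N-1,$ take the potential with roots $0,1,\dots,N-2,n.$ These roots are fixed by every $\sigma.$ The ratio of the largest to the
smallest distance between them is $n,$ and affine maps preserve this ratio. So the potentials are pairwise inequivalent.

The complex of a split union is the tensor product of the complexes of its parts. Hence $P_p$ is a homomorphism from the monoid of links under split union to the
multiplicative group of $\Q(t,q).$ Distinct homomorphisms of this kind are linearly independent, by Dedekind's lemma. $\square$

\begin{corollary}
Let $N\ge3,$ and let $p$ have algebraic coefficients. There are a link $L$ and a nonzero form $f$ such that $P_p(L)\neq P_{p'}(L)$ whenever $f(p')\neq0.$ Thus $p$ is not
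generic.
\end{corollary}

\emph{Proof:} The algebraic numbers $b_2^3$ and $b_3^2$ satisfy a nonzero homogeneous equation with integer coefficients. As functions of the roots, $b_2$ and $b_3$ are
algebraically independent. After clearing denominators, the equation therefore becomes a nonzero form $f$ with $f(p)=0.$ Apply Theorem~\ref{th-loci}. $\square$

\vspace{0.1in}

\emph{Example:} Let $N=3.$ Up to affine maps, the potential $x^3+b_2x+b_3$ is determined by the number
$$1728\,\frac{4b_2^3}{4b_2^3+27b_3^2},$$
which is the $j$-invariant of the curve $y^2=p(x)$ and can take any complex value. So there is one class of cubic potentials for each monic irreducible polynomial over $\Q,$
and one more class for all transcendental values. Gornik's potential $x^3-1$ has $j$-invariant $0,$ and $x^3-x$ has $j$-invariant $1728.$


\section{The case of knots}

Nothing in this section is proved. For a knot $K,$ the space $H_p(K)$ has dimension $N$ and carries the action of a single variable. There is then no large point set whose
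Hilbert function could be used. The dependence on $p$ that Lewark and Lobb found for knots has to come from the way in which these $N$ classes interact with the $h$-torsion
of $\cH(K).$ Our argument discards this torsion when it sets $h=1.$

We do not know whether Theorem~\ref{th-class} remains true when $L$ runs over knots only. A weaker question is whether, for fixed $N\ge3,$ the concordance homomorphisms that
[LL] attaches to a potential and one of its roots span a space of infinite dimension.


\section{References}

[Ba] D.~Bayer, The division algorithm and the Hilbert scheme, Ph.D. thesis, Harvard University, 1982.

[BC] P.~Bonsma and L.~Cereceda, Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances, {\it Theoret. Comput. Sci.} {\bf 410} (2009), 5215--5226.

[Go] B.~Gornik, Note on Khovanov link cohomology, arXiv math.QA/0402266.

[HR] L.~Helme-Guizon and Y.~Rong, A categorification for the chromatic polynomial, {\it Algebr. Geom. Topol.} {\bf 5} (2005), 1365--1388.

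[KR] M.~Khovanov and L.~Rozansky, Matrix factorizations and link homology, {\it Fund. Math.} {\bf 199} (2008), 1--91, arXiv math.QA/0401268.

[Kr1] D.~Krasner, A computation in Khovanov-Rozansky homology, {\it Fund. Math.} {\bf 203} (2009), 75--95.

[Kr2] D.~Krasner, Equivariant $sl(n)$-link homology, {\it Algebr. Geom. Topol.} {\bf 10} (2010), 1--32.

[Lee] E.~S.~Lee, An endomorphism of the Khovanov invariant, {\it Adv. Math.} {\bf 197} (2005), 554--586.

[Le] L.~Lewark, Rasmussen's spectral sequences and the $sl_N$-concordance invariants, {\it Adv. Math.} {\bf 260} (2014), 59--83, arXiv:1310.3100.

[LL] L.~Lewark and A.~Lobb, New quantum obstructions to sliceness, {\it Proc. Lond. Math. Soc.} {\bf 112} (2016), 81--114, arXiv:1501.07138.

[Lo1] A.~Lobb, A slice genus lower bound from $sl(n)$ Khovanov-Rozansky homology, {\it Adv. Math.} {\bf 222} (2009), 1220--1276.

[Lo2] A.~Lobb, A note on Gornik's perturbation of Khovanov-Rozansky homology, {\it Algebr. Geom. Topol.} {\bf 12} (2012), 293--305, arXiv:1012.2802.

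[Lo3] A.~Lobb, 2-strand twisting and knots with identical quantum knot homologies, arXiv:1103.1412.

[MTV] M.~Mackaay, P.~Turner and P.~Vaz, A remark on Rasmussen's invariant of knots, {\it J. Knot Theory Ramifications} {\bf 16} (2007), 333--344.

[Pa] J.~Pardon, The link concordance invariant from Lee homology, {\it Algebr. Geom. Topol.} {\bf 12} (2012), 1081--1098.

[Ra1] J.~Rasmussen, Khovanov homology and the slice genus, {\it Invent. Math.} {\bf 182} (2010), 419--447.

[Ra2] J.~Rasmussen, Some differentials on Khovanov-Rozansky homology, {\it Geom. Topol.} {\bf 19} (2015), 3031--3104, arXiv math.GT/0607544.

[RW] D.~E.~V.~Rose and P.~Wedrich, Deformations of colored $sl_N$ link homologies via foams, {\it Geom. Topol.} {\bf 20} (2016), 3431--3517.

[Val] L.~Valiant, Completeness classes in algebra, {\it Proc. 11th ACM Symposium on Theory of Computing} (1979), 249--261.

[Wu1] H.~Wu, On the quantum filtration of the Khovanov-Rozansky cohomology, {\it Adv. Math.} {\bf 221} (2009), 54--139.

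[Wu2] H.~Wu, Generic deformations of the colored $sl(N)$-homology for links, {\it Algebr. Geom. Topol.} {\bf 11} (2011), 2037--2106.

\end{document}
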